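# The central limit theorem for partial Bergman kernels from Hörmander's estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zelditch and Zhou proved that the relative density of a spectral partial Bergman kernel is $1$ or $0$ up to $O(k^{-\infty})$ away from the interface, and has an error-function profile across it, with remainder $O(k^{-1/2})$. We give a short proof of the full theorem. Apart from basic Kähler geometry, it uses only Hörmander's $L^2$ estimate and Esseen's smoothing inequality. It needs no Bergman kernel asymptotics, Fourier integral operators or stationary phase.

## 1. The theorem

Let $(M,\omega,J)$ be a compact Kähler manifold of complex dimension $m$, with metric $g=\omega(\cdot,J\cdot)$ and volume form $\omega^m/m!$. Let $(L,h)$ be a Hermitian holomorphic line bundle whose Chern connection satisfies $iF_\nabla=\omega$. Write $\mathcal H=H^0(M,L^k)$, and let $\Pi$ be the orthogonal projection of $L^2(M,L^k)$ onto $\mathcal H$. Inner products are linear in the first variable.

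For $f\in C^\infty(M,\mathbb C)$, define $\xi_f$ by $df=\omega(\xi_f,\cdot)$, and put
$$
P_f=f+\frac ik\nabla_{\xi_f},\qquad Q_f=\Pi P_f|_{\mathcal H}.
$$
Fix $H\in C^\infty(M,\mathbb R)$. The self-adjoint operator $Q_H$ is the operator $H_k$ of [ZZ1]. Let $(s_j)$ be an orthonormal eigenbasis of $Q_H$, with eigenvalues $\mu_j$. The relative partial density and the error function are
$$
D_k(z,E)=\frac{\sum_{\mu_j<E}|s_j(z)|^2}{\sum_j|s_j(z)|^2},
\qquad
\operatorname{Erf}(x)=\int_{-\infty}^x e^{-y^2/2}\frac{dy}{\sqrt{2\pi}}.
$$

**Theorem.** *The following hold for all sufficiently large $k$, with constants independent of $k$, $z$ and $E$.*

**(a)** *There are $c,C>0$ such that, for all $z\in M$ and $E\in\mathbb R$,*
$$
\big|D_k(z,E)-\mathbf 1_{\{H<E\}}(z)\big|\le Ce^{-c\sqrt k\,|H(z)-E|}.
$$

**(b)** *If $K\subset M$ is compact and contains no critical point of $H$, then for all $z\in K$ and $E\in\mathbb R$,*
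$$
\left|D_k(z,E)-\operatorname{Erf}\Big(\frac{\sqrt{2k}\,(E-H(z))}{|dH(z)|}\Big)\right|\le \frac{C_K}{\sqrt k}.
$$

**Corollary (the Main Theorem of [ZZ1]).** *Let $E$ be a regular value of $H$. Then $D_k(\cdot,E)=1+O(k^{-\infty})$ on $\{H<E\}$ and $D_k(\cdot,E)=O(k^{-\infty})$ on $\{H>E\}$, uniformly on compact subsets. For $z\in H^{-1}(E)$, let $\nu_z$ be the unit normal pointing into $\{H<E\}$. There is $\delta>0$ such that*
$$
D_k\big(\exp_z(t\nu_z/\sqrt k),E\big)=\operatorname{Erf}(\sqrt2\,t)+O(k^{-1/2}),
$$
*uniformly for $z\in H^{-1}(E)$ and $|t|\le\delta\sqrt k$.*

**Normalization.** The arXiv version of [ZZ1] writes the profile as $\operatorname{Erf}(2\sqrt\pi\,t)$. This is the formula above when $t$ is measured in the metric $g/2\pi$ associated with $c_1(L,h)=\omega/2\pi$. For $g$ itself the constant is $\sqrt2$, in agreement with [ZZ1, Theorem 2(3)] and with the example in §7.

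### Previous results

For Hamiltonians generating a holomorphic circle action, the error-function law is due to Ross and Singer [RS] and to Zelditch and Zhou [ZZ2]. Ioos [I] has since obtained full expansions in that setting.

For general $H$ the theorem is due to Zelditch and Zhou [ZZ1], and theirs is the only proof I know. Away from the interface it uses the symbolic and functional calculus of Toeplitz operators. At the interface it represents $e^{ik\tau Q_H}$ as a Toeplitz Fourier integral operator. It then applies the Boutet de Monvel–Sjöstrand parametrix, off-diagonal kernel estimates and a Tauberian theorem. The related work on propagators and spectral projectors in [BPU, ZZ3, CL] is also microlocal.

Decay at the rate $e^{-c\sqrt k}$ in the forbidden region was proved for eigensections of Toeplitz operators by Kordyukov [K] and Deleporte [D]. Deleporte and Lambert [DL] proved it for spectral projectors on $\mathbb C$.

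### What is new

The contribution is the proof. The number $D_k(z,E)$ is the distribution function of $Q_H$ in the coherent state at $z$. We show directly that the rescaled characteristic function satisfies
$$
\phi'(t)=-\sigma^2t\,\phi(t)+O(k^{-1/2})\qquad\text{on the whole range }|t|\le\varepsilon\sqrt k .
$$
This single equation gives both the Gaussian and the sharp remainder. It comes from an annihilation operator whose symbol is linear in flow-box coordinates for $\xi_H$, so that the flow changes the symbol locally only by a constant. No integral kernel is computed.

All the facts about quantization that we need are proved below, in three short lemmas. The proof also gives the bound (a), which is stronger than the $O(k^{-\infty})$ of [ZZ1]. We do not treat the complete expansions of smoothed sums in [ZZ1], which are not part of its Main Theorem.

Several individual devices are known:

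- Estimating commutators through the operators $P_f$ follows Charles and Polterovich [CP, §3.5].
- Hörmander's estimate is applied to Toeplitz operators by Berndtsson [B]. The change of weight in Lemma 1 is that of Berndtsson and Charpentier [BC].
- Lemma 3 uses a variant of Tian's peak sections [Ta].
- Normal approximation through a differential equation for $\phi$ is the Stein–Tikhomirov method [Ti].

## 2. The two quoted inequalities

**Hörmander's estimate** ([H]; [Dem, Théorème 4.1], applied to $N\otimes K_M^{-1}$). Let $N$ be a Hermitian holomorphic line bundle on $M$ with $iF_N+\operatorname{Ric}(\omega)\ge\lambda\omega$, where $\lambda>0$. Every smooth section $u$ orthogonal to $H^0(M,N)$ satisfies
$$
\|u\|\le\lambda^{-1/2}\|\bar\partial u\|.
$$

**Esseen's inequality** ([E]; [P, Ch. V, §1]). There is an absolute constant $C$ with the following property. If a real random variable $Z$ has characteristic function $\phi$, and $\sigma,T>0$, then
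$$
\sup_x\big|\mathbb P(Z<x)-\operatorname{Erf}(x/\sigma)\big|
\le C\int_{-T}^T\frac{|\phi(t)-e^{-\sigma^2t^2/2}|}{|t|}\,dt+\frac C{\sigma T}.
$$

From now on $k$ is large. Constants depend only on $(M,L,h,H)$, except in §6, where they also depend on a chosen neighbourhood, and in §7, where they also depend on $E$.

## 3. The operators $P_f$ almost preserve holomorphic sections

Write $\xi=\xi_H$, and let $\Psi_\tau$ be its flow. Hamiltonian vector fields are divergence free, so $P_{\bar f}$ is the formal adjoint of $P_f$, and $Q_f^*=Q_{\bar f}$.

The curvature of $L^k$ is $-ik\omega$. Hence, for every complex vector field $\eta$,
$$
[P_f,\nabla_\eta]=-\eta f+\frac ik\Big(\nabla_{[\xi_f,\eta]}-ik\,\omega(\xi_f,\eta)\Big)=\frac ik\nabla_{[\xi_f,\eta]}. \tag{1}
$$
Since $[P_H,f]=\frac ik\,\xi f$ and $[\xi,\xi_f]=\xi_{\xi f}$, this gives the Kostant–Souriau identity
$$
[P_H,P_f]=\frac ikP_{\xi f}. \tag{2}
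$$

Put $R_f=(1-\Pi)P_f|_{\mathcal H}$, so that $P_f=Q_f+R_f$ on $\mathcal H$. Fix $b_0\in(0,1]$ with $b_0\max|dH|\le1/8$. The weight in the next lemma is needed only for part (a) of the Theorem.

**Lemma 1.** *Let $\psi=b\sqrt k\,(H-H(z))$, where $|b|\le b_0$ and $z\in M$. For $s\in\mathcal H$,*
$$
\|e^\psi\nabla s\|\le C\sqrt k\,\|e^\psi s\|,
\qquad
\|e^\psi R_fs\|\le \frac Ck\|f\|_{C^2}\|e^\psi s\|.
$$

*Proof.* At the centre of Kähler normal coordinates, $\nabla^*\nabla=-\sum_j(\nabla_j\nabla_{\bar j}+\nabla_{\bar j}\nabla_j)$ and $[\nabla_j,\nabla_{\bar j}]=k$. So a holomorphic section satisfies $\nabla^*\nabla s=mk\,s$. Pair this with $e^{2\psi}s$ and use $|d\psi|\le\sqrt k/8$:
$$
\|e^\psi\nabla s\|^2\le mk\|e^\psi s\|^2+\tfrac14\sqrt k\,\|e^\psi\nabla s\|\,\|e^\psi s\|.
$$
This gives the first bound.

Let $u=R_fs$. Take $\eta=\partial/\partial\bar w_j$ in (1), in the charts of a finite holomorphic atlas. Since $\nabla_\eta s=0$, we get the pointwise bound
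$$
|\bar\partial u|=|\bar\partial P_fs|\le Ck^{-1}\|f\|_{C^2}|\nabla s|. \tag{3}
$$
As $u\perp\mathcal H$, the section $e^{2\psi}u$ is orthogonal to $\mathcal H$ for the metric $h^ke^{-2\psi}$. The curvature form of that metric is $k\omega+2i\partial\bar\partial\psi=k\omega+O(\sqrt k)$. Hörmander's estimate therefore applies with $\lambda=k/4$:
$$
\|e^\psi u\|\le\frac2{\sqrt k}\|e^{-\psi}\bar\partial(e^{2\psi}u)\|
\le\frac2{\sqrt k}\|e^\psi\bar\partial u\|+\frac12\|e^\psi u\|.
$$
Absorb the last term, then apply (3) and the first bound. ∎

**Lemma 2 (Egorov's theorem to leading order).** *Let $U_\tau=e^{ik\tau Q_H}$. For $|\tau|\le1$,*
$$
\|Q_fU_\tau-U_\tau Q_{f\circ\Psi_\tau}\|\le \frac Ck\|f\|_{C^2}.
$$

*Proof.* On $\mathcal H$ we have $\Pi P_{f_1}P_{f_2}=Q_{f_1}Q_{f_2}+R_{\bar f_1}^*R_{f_2}$. So (2) and Lemma 1 with $b=0$ give
$$
\Big\|[Q_H,Q_f]-\frac ikQ_{\xi f}\Big\|\le \frac C{k^2}\|f\|_{C^2}.
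$$
The functions $f_\tau=f\circ\Psi_\tau$ satisfy $\partial_\tau f_\tau=\xi f_\tau$ and $\|f_\tau\|_{C^2}\le C\|f\|_{C^2}$. Hence
$$
\frac d{d\tau}\big(U_\tau Q_{f_\tau}U_{-\tau}\big)=U_\tau\big(ik[Q_H,Q_{f_\tau}]+Q_{\xi f_\tau}\big)U_{-\tau}
$$
has norm at most $Ck^{-1}\|f\|_{C^2}$. Integrate from $0$ to $\tau$ and multiply on the right by $U_\tau$. ∎

## 4. The coherent state

**Lemma 3.** *For each $z\in M$ there is a smooth section $v$ of $L^k$ such that $\kappa=\Pi v$ is a unit vector and:*

1. *$|\langle s_j,\kappa\rangle|^2=|s_j(z)|^2\big/\sum_l|s_l(z)|^2$ for every $j$;*
2. *$\|e^{\sqrt k|H-H(z)|}v\|\le C$;*
3. *if the $(1,0)$-form $\partial f$ vanishes at $z$, then $\|Q_f\kappa-f(z)\kappa\|\le Ck^{-1}\|f\|_{C^2}$.*

*Proof.* Choose holomorphic coordinates $w$ centred at $z$ and a holomorphic frame $\ell$ of $L$, on a ball $|w|<r$, such that
$$
|\ell|^2=e^{-|w|^2-\theta},\qquad |\theta|\le\tfrac12|w|^2,\qquad |d\theta|\le C|w|^2.
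$$
To obtain them, start from a finite atlas with frames, make an affine change of coordinates, and multiply the frame by the exponential of a holomorphic quadratic polynomial. Thus $r$ and all the bounds below are independent of $z$.

Let $\rho$ be the density of the volume form with respect to Lebesgue measure $d^{2m}w$. Fix a radial cutoff $0\le\chi\le1$, supported in the ball and equal to $1$ near $0$. Define
$$
v=k^{m/2}\chi\,\rho^{-1}e^{k\theta}\,\ell^k .
$$
For $s\in\mathcal H$, written locally as $s=F\ell^k$, the mean value property gives the exact identity
$$
\langle s,v\rangle=k^{m/2}\int F\,\chi\, e^{-k|w|^2}d^{2m}w=\gamma_kF(0),\qquad\gamma_k>0. \tag{4}
$$

Let $G=k^{m/2}(1+k|w|^2)e^{-k|w|^2/4}$ on the ball, and $G=0$ elsewhere. Since $|v|=k^{m/2}\chi\rho^{-1}e^{-k(|w|^2-\theta)/2}$, we have $(1+k|w|^2)|v|\le CG$. Using $|H-H(z)|\le C|w|$ and rescaling $w$ by $\sqrt k$, we get
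$$
\|v\|\ge c>0,\qquad \|G\|\le\|e^{\sqrt k|H-H(z)|}G\|\le C.
$$
In particular, property 2 holds.

From $\nabla\ell^k=-k\,\partial(|w|^2+\theta)\otimes\ell^k$ we obtain
$$
\nabla v=-k\sum_j\bar w_j\,dw_j\otimes v+O(G). \tag{5}
$$
The error consists of the terms containing $k\bar\partial\theta$, $d\rho$ and $d\chi$. The main term has type $(1,0)$, so $\|\bar\partial v\|\le C$. Hörmander's estimate gives $\|v-\Pi v\|\le Ck^{-1/2}$, and hence $\|\Pi v\|\ge c/2$.

Now suppose $\partial f(z)=0$. By linearity we may assume $\|f\|_{C^2}\le1$. At $z$ we have $\omega=i\sum dw_j\wedge d\bar w_j$, so $dw_j(\xi_f)=-i\,\partial_{\bar w_j}f(z)+O(|w|)$. By (5) and Taylor's formula,
$$
P_fv=\Big(f-\sum_j\bar w_j\,\partial_{\bar w_j}f(z)\Big)v+O(G/k)=f(z)v+O(G/k).
$$
For every unit vector $s\in\mathcal H$, Lemma 1 with $b=0$ then gives
$$
\langle Q_f\Pi v,s\rangle=\langle v,Q_{\bar f}s\rangle
=\langle P_fv,s\rangle-\langle v,R_{\bar f}s\rangle
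=f(z)\langle\Pi v,s\rangle+O(1/k).
$$

Finally, replace $v$ by $v/\|\Pi v\|$. Since $\|\Pi v\|\ge c/2$, this preserves property 2 and gives property 3. By (4), the numbers $|\langle s_j,\kappa\rangle|^2$ are proportional to $|s_j(z)|^2$. They sum to $1$, which gives property 1. ∎

For $z\in M$, put
$$
X=\sqrt k\,(Q_H-H(z)).
$$
Let $Z$ be the random variable that takes the value $\sqrt k(\mu_j-H(z))$ with probability $|\langle s_j,\kappa\rangle|^2$. Then $\mathbb E\,F(Z)=\langle F(X)\kappa,\kappa\rangle$ for every function $F$. By Lemma 3(1),
$$
D_k(z,E)=\mathbb P\big(Z<\sqrt k\,(E-H(z))\big). \tag{6}
$$

## 5. Proof of (a): an exponential moment

Let $Y$ be multiplication by $\sqrt k(H-H(z))$. On $\mathcal H$ we have $Y-X=\sqrt k\,R_H-ik^{-1/2}\nabla_\xi$. So Lemma 1 gives
$$
\|e^{bY}(Y-X)s\|\le C\|e^{bY}s\|\qquad(s\in\mathcal H,\ |b|\le b_0).
$$
Fix $s\in\mathcal H$ and put $u(b)=e^{bY}e^{-bX}s$. Then $u'(b)=e^{bY}(Y-X)e^{-bX}s$. Since $e^{-bX}s\in\mathcal H$, it follows that $\|u'(b)\|\le C\|u(b)\|$. Grönwall's inequality gives $\|u(b)\|\le C\|s\|$ for $|b|\le b_0$. By Lemma 3(2),
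$$
|\langle s,e^{-bX}\kappa\rangle|=|\langle e^{-bX}s,v\rangle|=|\langle u(b),e^{-bY}v\rangle|\le C\|s\|.
$$
Thus $\mathbb E\,e^{\pm2b_0Z}=\|e^{\pm b_0X}\kappa\|^2\le C$. Markov's inequality gives $\mathbb P(|Z|\ge x)\le Ce^{-2b_0x}$ for $x\ge0$. With (6), this proves (a). ∎

## 6. Proof of (b): the differential equation

By compactness, it suffices to prove (b) for $z$ in a neighbourhood of a point $z_0$ with $dH(z_0)\ne0$.

By the flow-box theorem, there are $x_1,\dots,x_{2m}\in C^\infty(M,\mathbb R)$ that form coordinates on a neighbourhood $W$ of $z_0$, with $\xi=\partial/\partial x_1$ on $W$. Choose an open neighbourhood $V\Subset W$ of $z_0$ and $\varepsilon\in(0,1]$ such that $\Psi_\tau(V)\subset W$ for $|\tau|\le\varepsilon$. Let $z\in V$ and put $\sigma=|dH(z)|/\sqrt2$. This is bounded away from $0$ on $V$. All estimates below are uniform in $z\in V$.

**The annihilation operator.** Write $\bar\partial H(z)=\sum_jc_j\,dx_j(z)$ and define
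$$
a=\sum_jc_j\,(x_j-x_j(z)),\qquad A=\sqrt k\,Q_a .
$$
The $c_j$ are bounded, so the functions $a\circ\Psi_\tau$ are bounded in $C^2(M)$ for $|\tau|\le\varepsilon$. Since $da(z)=\bar\partial H(z)$ and $H$ is real,
$$
a(z)=0,\qquad\partial a(z)=0,\qquad\partial(H-\bar a)(z)=0. \tag{7}
$$
Also, evaluating at $z$,
$$
c_1=\bar\partial H(\xi)=\tfrac12\big(dH(\xi)+i\,dH(J\xi)\big)=\tfrac i2\,\omega(\xi,J\xi)=i\sigma^2.
$$
The flow is a translation in $x_1$, so
$$
a\circ\Psi_\tau=a+i\sigma^2\tau\quad\text{on }V,\qquad|\tau|\le\varepsilon. \tag{8}
$$

By (7), Lemma 3(3) applies to $H-\bar a$. It gives
$$
X\kappa=A^*\kappa+O(k^{-1/2}). \tag{9}
$$
By (7) and (8), it also applies to $a\circ\Psi_\tau$, whose value at $z$ is $i\sigma^2\tau$. Take $\tau=t/\sqrt k$ with $|t|\le\varepsilon\sqrt k$. The operator $e^{itX}$ is $U_\tau$ times a scalar of modulus one. So Lemma 2, followed by Lemma 3(3), gives
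$$
Ae^{itX}\kappa=\sqrt k\,e^{itX}Q_{a\circ\Psi_\tau}\kappa+O(k^{-1/2})
=i\sigma^2t\,e^{itX}\kappa+O(k^{-1/2}). \tag{10}
$$
The errors in (9) and (10) are in norm and are uniform in $t$.

**The characteristic function.** Let $\phi(t)=\mathbb E\,e^{itZ}=\langle e^{itX}\kappa,\kappa\rangle$. By (9) and (10), for $|t|\le\varepsilon\sqrt k$,
$$
\phi'(t)=i\langle e^{itX}\kappa,X\kappa\rangle
=i\langle Ae^{itX}\kappa,\kappa\rangle+O(k^{-1/2})
=-\sigma^2t\,\phi(t)+O(k^{-1/2}).
$$
Integrate with the factor $e^{\sigma^2t^2/2}$ and the initial value $\phi(0)=1$. Since $t^2-y^2\ge|t|(|t|-y)\ge0$ for $0\le y\le|t|$,
$$
|\phi(t)-e^{-\sigma^2t^2/2}|
\le\frac C{\sqrt k}\int_0^{|t|}e^{-\sigma^2(t^2-y^2)/2}\,dy
\le\frac {C'}{\sqrt k}\min\big(|t|,|t|^{-1}\big).
$$
Esseen's inequality with $T=\varepsilon\sqrt k$ now yields
$$
\sup_x\big|\mathbb P(Z<x)-\operatorname{Erf}(x/\sigma)\big|
\le\frac C{\sqrt k}\int_{\mathbb R}\min(1,t^{-2})\,dt+\frac C{\sigma\varepsilon\sqrt k}
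=O(k^{-1/2}).
$$
With (6), this proves (b). ∎

## 7. Proof of the Corollary

The statements away from $H^{-1}(E)$ follow from (a).

Let $z\in H^{-1}(E)$ and $y=\exp_z(r\nu_z)$, where $r=t/\sqrt k$ and $|r|\le\delta$. For small $\delta$, these points $y$ lie in a compact set containing no critical point of $H$. Uniformly in $z$,
$$
E-H(y)=r|dH(z)|+O(r^2),\qquad|dH(y)|=|dH(z)|+O(|r|).
$$
So the argument of $\operatorname{Erf}$ in (b) at the point $y$ is $\sqrt2\,t(1+\beta)$, where $|\beta|\le C|r|$. Decrease $\delta$ so that $|\beta|\le1/2$. The mean value theorem gives
$$
\big|\operatorname{Erf}(\sqrt2\,t(1+\beta))-\operatorname{Erf}(\sqrt2\,t)\big|
\le Ck^{-1/2}t^2e^{-t^2/4}=O(k^{-1/2}).
$$
Together with (b), this proves the Corollary. ∎

**Example.** Take $M=\mathbb{CP}^1$, $L=\mathcal O(1)$, $\omega=i\partial\bar\partial\log(1+|w|^2)$ and $H=|w|^2/(1+|w|^2)$. Then $Q_H=k^{-1}w\,\partial_w$, and
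$$
D_k(\cdot,E)=\sum_{0\le j<kE}\binom kjH^j(1-H)^{k-j},\qquad \tfrac12|dH|^2=H(1-H).
$$
Here (b) is the Berry–Esseen bound for the binomial law, which confirms the constant $\sqrt2$. The binomial law has atoms of size comparable to $k^{-1/2}$, so the rate in (b) cannot be improved.

## References

[B] B. Berndtsson, *Probability measures related to geodesics in the space of Kähler metrics*, arXiv:0907.1806, Appendix.

[BC] B. Berndtsson and Ph. Charpentier, *A Sobolev mapping property of the Bergman kernel*, Math. Z. 235 (2000), 1–10.

[BPU] D. Borthwick, T. Paul and A. Uribe, *Semiclassical spectral estimates for Toeplitz operators*, Ann. Inst. Fourier 48 (1998), 1189–1229.

[CL] L. Charles and Y. Le Floch, *Quantum propagation for Berezin–Toeplitz operators*, arXiv:2009.05279.

[CP] L. Charles and L. Polterovich, *Sharp correspondence principle and quantum measurements*, arXiv:1510.02450.

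[D] A. Deleporte, *Fractional exponential decay in the forbidden region for Toeplitz operators*, arXiv:2001.07921.

[DL] A. Deleporte and G. Lambert, *Fluctuations of two-dimensional determinantal processes associated with Berezin–Toeplitz operators*, arXiv:2506.11707.

[Dem] J.-P. Demailly, *Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète*, Ann. Sci. École Norm. Sup. 15 (1982), 457–511.

[E] C.-G. Esseen, *Fourier analysis of distribution functions*, Acta Math. 77 (1945), 1–125.

[H] L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965), 89–152.

[I] L. Ioos, *Partial Bergman kernels and determinantal point processes on Kähler manifolds*, arXiv:2511.20539.

[K] Yu. A. Kordyukov, *Semiclassical spectral analysis of Toeplitz operators on symplectic manifolds: the case of discrete wells*, arXiv:1809.06799.

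[P] V. V. Petrov, *Sums of Independent Random Variables*, Springer, 1975.

[RS] J. Ross and M. Singer, *Asymptotics of partial density functions for divisors*, arXiv:1312.1145.

[Ta] G. Tian, *On a set of polarized Kähler metrics on algebraic manifolds*, J. Differential Geom. 32 (1990), 99–130.

[Ti] A. N. Tikhomirov, *On the convergence rate in the central limit theorem for weakly dependent random variables*, Theory Probab. Appl. 25 (1980), 790–809.

[ZZ1] S. Zelditch and P. Zhou, *Central limit theorem for spectral partial Bergman kernels*, Geom. Topol. 23 (2019), 1961–2004; arXiv:1708.09267. Theorem numbers refer to the arXiv version.

[ZZ2] S. Zelditch and P. Zhou, *Interface asymptotics of partial Bergman kernels on $S^1$-symmetric Kähler manifolds*, arXiv:1604.06655.

[ZZ3] S. Zelditch and P. Zhou, *Pointwise Weyl laws for partial Bergman kernels*, arXiv:1805.05203.
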